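\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\Sc{\mathcal{S}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\bB{\mathbf{B}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\bV{\mathbf{V}}
\def\piA{\pi^{\AA^1}}
\def\HH{\mathrm{H}}
\def\MW{\mathrm{MW}}
\def\Lm{\mathrm{L}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\id{\mathrm{id}}
\def\ra{\rightarrow}
\def\setm{\setminus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Vect}{Vect}
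\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[$\AA^1$-homotopy groups of moduli of vector bundles]
{The $\AA^1$-Homotopy Groups of Moduli Spaces of Vector Bundles on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a pointed smooth projective curve of genus $g\geq2$ over a perfect
field, and let $M$ parametrize the stable bundles on $C$ of rank $r$ with a
given determinant of degree prime to $r$. For all $(r,g)\neq(2,2)$ we compute
the $\AA^1$-fundamental group of $M$. If $r\geq3$, it is abelian, and knowing
it is equivalent to knowing the unpolarized Jacobian of $C$. If $r=2$, it is
not nilpotent. We also prove that, in degrees $2\leq i\leq r-2$, the
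$\AA^1$-homotopy groups of $M$ are the algebraic $K$-groups of $C$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $k$ be a perfect field and let $C$ be a smooth, projective, geometrically
connected curve of genus $g\geq2$ over $k$, with a rational point $c$. Fix an
integer $r\geq2$ and a line bundle $\xi$ on $C$ whose degree $d$ is prime to
$r$. The stable bundles of rank $r$ and determinant $\xi$ form a smooth
projective variety $M$, and there is a Poincar\'e bundle $\U$ on $C\times M$.
Geometrically, $M$ is a Fano variety of Picard number $1$, and it is rational
\cite{KS}. We choose a bundle $E\in M(k)$ as base point (see Lemma
\ref{connected}). \emph{We assume throughout that $(r,g)\neq(2,2)$.}

The purpose of this paper is to compute the homotopy sheaves $\piA_i(M)$ of
Morel and Voevodsky \cite{MV} in low degrees. The sheaf $\piA_1$ is the basic
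invariant in the classification of smooth proper $\AA^1$-connected varieties
proposed in \cite{AM}, and it has been computed in few cases. These include
projective spaces \cite{Mo2}, toric varieties \cite{AD}, some rational surfaces
and projective bundles \cite{AM}, \cite{As}, and split semisimple groups
\cite{MS}. For moduli of bundles on curves, the known results concern
$\piA_0$: it is trivial for the stack of bundles with fixed determinant
\cite{HY} and for its semistable locus \cite{CC}, \cite{DP}.

Let $F$ be a finitely generated field extension of $k$. Recall that
\begin{equation*}
SK_1(C_F)=\HH^1(C_F,\bK_2)=
\coker\Big(K_2(F(C))\ra\bigoplus_{x\in C_F}F(x)^*\Big),
\end{equation*}
where $x$ runs over the closed points. The norm maps define a homomorphism
$SK_1(C_F)\ra F^*$, whose kernel is Bloch's group $V(C_F)$. Let
$\bK_2^{\MW}(\xi)$ be the second Milnor--Witt $K$-theory sheaf, twisted by
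$\xi$, and let $\tilde V(C_F,\xi)$ be the kernel of the composition
\begin{equation*}
\HH^1(C_F,\bK_2^{\MW}(\xi))\ra\HH^1(C_F,\bK_2)\ra F^*.
\end{equation*}
It is a module over the Grothendieck--Witt ring of $F$.

\begin{thm}\label{main}
The $\AA^1$-fundamental group of $M$ is as follows.
\begin{itemize}
\item[i)] If $r\geq3$, then
$$\piA_1(M)\cong\bV\times\Gm,$$
where $\bV$ is an abelian sheaf depending only on $C$, with $\bV(F)=V(C_F)$.
\item[ii)] If $r=2$, then
$$\piA_1(M)\cong\tilde\bV\rtimes\Gm,$$
where $\tilde\bV(F)=\tilde V(C_F,\xi)$, and $u\in F^*$ acts as multiplication
by the form $\langle u\rangle$. This sheaf of groups is not nilpotent.
\end{itemize}
\end{thm}

The sheaves $\bV$ and $\tilde\bV$ are defined in Section \ref{sec_pi1}. Over
the complex numbers, the manifold $M$ is simply connected and its
diffeomorphism type does not change when $C$ varies. Its $\AA^1$-fundamental
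group does change.

\begin{thm}\label{torelli}
Let $M$ and $M'$ be two such moduli spaces, for curves $C$ and $C'$ over $k$
and for ranks at least $3$. The sheaves of groups $\piA_1(M)$ and $\piA_1(M')$
are isomorphic if and only if the Jacobians $J(C)$ and $J(C')$ are isomorphic
as abelian varieties.
\end{thm}

Let $\bK^C_i$ be the Nisnevich sheaf associated to the presheaf
$S\mapsto K_i(C\times S)$, so that $\bK^C_i(F)=K_i(C_F)$. The next theorem says
that the projective varieties $M$ approximate the $K$-theory space of $C$.

\begin{thm}\label{Ktheory}
Assume that $r\geq3$.
\begin{itemize}
\item[i)] The Poincar\'e bundle induces isomorphisms
\begin{equation*}
\piA_1(M)\cong\bK^C_1/[E]\cdot\Gm,\qquad
\piA_i(M)\cong\bK^C_i\quad\text{for }2\leq i\leq r-2.
\end{equation*}
\item[ii)] If $B$ is a smooth variety of dimension at most $r-2$, the map
\begin{equation*}
[B,M]_{\AA^1}\times\Pic(B)\ra K_0(C\times B),\qquad
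(f,A)\mapsto(\id_C\times f)^*[\U]\cdot[A]
\end{equation*}
is injective. Its image consists of the classes of rank $r$ whose determinant
is $\xi$ modulo $\Pic(B)$.
\end{itemize}
\end{thm}

For example, if $k$ is finite, the orders of the even $\AA^1$-homotopy groups
in this range are special values of the numerator of the zeta function of $C$
(Corollary \ref{finite}).

In a larger range, the homotopy sheaves of $M$ are expressed through those of
$\SL_r$. The group $\Gm\subset\GL_r$ acts on $\piA_i(\SL_r)$ by conjugation, so
these sheaves may be twisted by $\xi$. We denote
\begin{equation*}
N=(r-1)(g-1).
\end{equation*}
Our assumption on $(r,g)$ means that $N\geq2$.

\begin{thm}\label{range}
For $2\leq i\leq N-1$ and for every $F$ there is an exact sequence
\begin{equation*}
0\ra\HH^1\big(C_F,\piA_i(\SL_r)(\xi)\big)\ra\piA_i(M)(F)\ra
\HH^0\big(C_F,\piA_{i-1}(\SL_r)(\xi)\big)\ra0.
\end{equation*}
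\end{thm}

Theorem \ref{range} is the algebraic counterpart of the computation of the
ordinary homotopy groups of $M$ by Daskalopoulos and Uhlenbeck \cite{DU}, which
rests on the work of Atiyah and Bott \cite{AB}. It was proposed in \cite{ADK}
to study the latter by means of $\AA^1$-homotopy theory. In this direction, see
\cite{HP} for the motive of the stack of bundles and \cite{Ba1} for the affine
Grassmannian.

\subsection{Main Idea}

We regard a family of points of $M$ parametrized by $S$ as one vector bundle on
$C\times S$, and we analyze this bundle using the projection to $C$ rather than
the projection to $S$.

Let $\B$ be the stack whose $S$-points are the rank $r$ bundles on $C\times S$
with determinant $\xi$ modulo $\Pic(S)$. It is the fiber over $\xi$ of the
smooth morphism which sends a bundle to its determinant in the Picard scheme
$\Pic_C$. Hence it is smooth. Let $\B^s\subset\B$ be the open substack of
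stable bundles.

\begin{lemma}\label{corresp}
The assignment $(f,A)\mapsto(\id_C\times f)^*\U\otimes A$ is an isomorphism
$M\times B\Gm\cong\B^s$. The complement of $\B^s$ in $\B$ has codimension at
least $N+1$.
\end{lemma}

\begin{proof}
The first assertion holds because $M$ is a fine moduli space and stable bundles
are simple. For the second, we may assume that $k$ is algebraically closed. As
$r$ and $d$ are coprime, a bundle which is not stable has a subbundle of some
rank $0<s<r$ and degree $e$, with $re-sd\geq1$. By Riemann--Roch, the stack of
bundles of rank $r$ and degree $d$ with such a subbundle has dimension
\begin{equation*}
r^2(g-1)-s(r-s)(g-1)-(re-sd).
\end{equation*}
So the unstable locus has codimension at least $N+1$ in the stack of all
bundles of rank $r$ and degree $d$. Tensoring with line bundles of degree $0$
preserves this locus and permutes the fibers of the determinant transitively.
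The same bound therefore holds in $\B$.
\end{proof}

In Section \ref{sec_stack} we cut $C$ into two affine pieces and show that $\B$
has the $\AA^1$-homotopy type of a space of maps from $C$ to $B\GL_r$. In
Section \ref{sec_unstable} we show that removing the unstable locus does not
change the homotopy sheaves in degrees less than $N$. It then remains to do
obstruction theory on a curve, where there are only two cohomology groups.

\subsection{Notations}

By a \emph{space} we mean a presheaf of $\infty$-groupoids on the category of
smooth separated $k$-schemes of finite type. Schemes and stacks are regarded as
spaces. All limits, colimits and fibers of spaces are taken in the homotopy
sense. Sheaves, torsors and cohomology refer to the Nisnevich topology. For a
sheaf of spaces $\Y$, we denote by $\pi_i(\Y)$ its homotopy sheaves and by
$\tau_{\leq n}\Y$ its Postnikov truncations.

A space is \emph{motivic} if it is an $\AA^1$-invariant sheaf. We denote by
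$\Lm$ the localization functor onto motivic spaces, which preserves finite
products. By definition, $\piA_i(\Y)=\pi_i(\Lm\Y)$ and
$[B,\Y]_{\AA^1}=\pi_0(\Lm\Y(B))$. The space $\Sing\Y$ sends $S$ to the geometric
realization of $\Y(S\times\Delta^\bullet)$, where $\Delta^n\cong\AA^n$ is the
algebraic simplex. The map $\Y\ra\Sing\Y$ becomes an equivalence after applying
$\Lm$.

The letter $F$ always stands for a finitely generated extension of $k$. Spaces
are evaluated on $\Spec F$, on $C_F$ and on similar schemes by taking the
colimit over their smooth models.

\section{Review of $\AA^1$-homotopy theory}

\subsection{Homotopy sheaves}

A sheaf of groups $G$ is \emph{strongly invariant} if $\HH^0(-,G)$ and
$\HH^1(-,G)$ are $\AA^1$-invariant. An abelian sheaf is \emph{strictly
invariant} if all its cohomology presheaves are $\AA^1$-invariant. The
\emph{contraction} of $G$ is the sheaf
\begin{equation*}
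G_{-1}(S)=\ker\big(G(S\times\Gm)\ra G(S\times\{1\})\big).
\end{equation*}
The following results are due to Morel. See \cite[Chapters 5 and 6]{Mo2},
\cite[Section 6]{Mo1} and the exposition in \cite{Ba2}.

\begin{thm}\label{morel}
Let $\Y$ be a pointed sheaf of spaces.
\begin{itemize}
\item[i)] If $\Y$ is motivic, then $\pi_1(\Y)$ is strongly invariant and
$\pi_i(\Y)$ is strictly invariant for $i\geq2$. The converse holds if $\Y$ is
connected. In particular, the truncations of a connected motivic space are
motivic.
\item[ii)] If $\Y$ is motivic and $\Y(F)$ is $n$-connected for every $F$, then
$\Y$ is $n$-connected.
\item[iii)] If $\Y$ is connected and motivic, then $\pi_1(\Y)_{-1}$ is the
sheaf $\pi_1$ of the space of pointed maps from $\Gm$ to $\Y$.
\end{itemize}
\end{thm}

\begin{thm}\label{sheaves}
Let $X$ be a smooth irreducible variety and let $Z\subset X$ be a closed subset
of codimension at least $m$.
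\begin{itemize}
\item[i)] If $G$ is strongly invariant, then $G(X)\ra G(k(X))$ is injective. If
$m\geq2$, then $G(X)=G(X\setm Z)$.
\item[ii)] If $A$ is strictly invariant, then $\HH^j_Z(X,A)=0$ for $j<m$.
\item[iii)] Strongly invariant abelian sheaves are strictly invariant. Strictly
invariant sheaves are closed under kernels, cokernels and contraction.
\end{itemize}
\end{thm}

By i) and iii), a morphism of strictly invariant sheaves which is bijective on
every $F$ is an isomorphism.

We will also use the following form of obstruction theory. It holds because the
Nisnevich cohomological dimension is at most the Krull dimension and Postnikov
towers converge \cite{MV}.

\begin{lemma}\label{obstruction}
Let $Y$ be a smooth scheme of dimension $e$ over $k$ or over $F$. If
$\Sc\ra\T$ is a map of sheaves of spaces on $Y$ with $n$-connected fibers, then
$\Sc(Y)\ra\T(Y)$ has $(n-e)$-connected fibers. In particular,
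$\pi_0(\Sc(Y))$ depends only on $\tau_{\leq e}\Sc$.
\end{lemma}

\subsection{The classifying space of $\GL_r$}

Let $\Vect_r$ be the space which sends $S$ to the groupoid of rank $r$ bundles
on $S$, and let $\bB_r=\Lm\Vect_r$. The space $\Vect_1=B\Gm$ is already
motivic, so the determinant extends to a map $\bB_r\ra B\Gm$.

\begin{thm}\cite{MV}, \cite{Mo2}\label{BGL}
The space $\bB_r$ is connected. Moreover:
\begin{itemize}
\item[i)] The determinant identifies $\pi_1(\bB_r)$ with $\Gm$, and
$\pi_{i+1}(\bB_r)=\piA_i(\SL_r)$ for $i\geq1$.
\item[ii)] Algebraic $K$-theory is a motivic space, and the natural map from
$\bB_r$ to its rank $r$ component has $(r-1)$-connected fibers.
\item[iii)] We have $\pi_2(\bB_2)=\bK_2^{\MW}$, and $u\in\Gm$ acts on it as
multiplication by $\langle u\rangle$. The map to $K$-theory identifies $\bK_2$
with the quotient of $\bK_2^{\MW}$ by $\mathbf{I}^3$, the third power of the
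fundamental ideal in the Witt sheaf.
\end{itemize}
\end{thm}

For ii), recall that this component is the colimit of the spaces $\bB_n$, and
that the fiber $\Lm(\AA^{n+1}\setm0)$ of $\bB_n\ra\bB_{n+1}$ is
$(n-1)$-connected. For iii), recall that $\SL_2$ is $\AA^1$-equivalent to
$\AA^2\setm0$, and that conjugation by $\mathrm{diag}(1,u)$ corresponds to the
map $(x,y)\mapsto(x,uy)$.

\begin{thm}\label{affine}
Let $U$ be a smooth affine $k$-scheme.
\begin{itemize}
\item[i)] \cite{Li} Every vector bundle on $U\times\AA^n$ is pulled back from
$U$.
\item[ii)] \cite[Section 5]{AHW} The map $(\Sing\Vect_r)(U)\ra\bB_r(U)$ is an
equivalence.
\end{itemize}
\end{thm}

\section{The stack of vector bundles on $C$}\label{sec_stack}

The functor $S\mapsto\Pic_C(S)=\Pic(C\times S)/\Pic(S)$ is an $\AA^1$-invariant
sheaf of sets. Let
\begin{equation*}
\X(S)\subset\bB_r(C\times S)
\end{equation*}
be the union of the components whose determinant is $\xi$ in $\Pic_C(S)$.
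Similarly, let $\K(S)$ be the union of the components of the $K$-theory space of
$C\times S$ which have rank $r$ and determinant $\xi$ in $\Pic_C(S)$. Both $\X$
and $\K$ are fibers of maps of motivic spaces, hence they are motivic. We have
natural maps
\begin{equation*}
M\times B\Gm\cong\B^s\ra\B\ra\X\ra\K.
\end{equation*}
All these spaces are pointed by $E$.

\begin{thm}\label{stack}
The map $\B\ra\X$ induces an equivalence $\Lm\B\simeq\X$.
\end{thm}

\begin{proof}
We use the gluing argument of \cite[Section 4]{AHW}. Write $C=U_1\cup U_2$,
with $U_1$ and $U_2$ affine opens. Then $U_{12}=U_1\cap U_2$ is affine. Let $S$
be a smooth affine scheme. Since vector bundles glue, for every $n$ we have a
cartesian square
\begin{equation}\label{square}
\begin{CD}
\Vect_r(C\times S\times\Delta^n)@>>>\Vect_r(U_1\times S\times\Delta^n)\\
@VVV @VVV\\
\Vect_r(U_2\times S\times\Delta^n)@>>>\Vect_r(U_{12}\times S\times\Delta^n).
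\end{CD}
\end{equation}

By Theorem \ref{affine} i), the simplicial set of components of the lower right
corner is constant. This corner is therefore a disjoint union of simplicial
spaces which are connected in every degree. Geometric realization commutes with
fiber products over such a simplicial space \cite[Lemma 5.5.6.17]{Lu}. Hence
(\ref{square}) remains cartesian after realization.

The realized square maps to the corresponding square for $\bB_r$, which is
cartesian because $\bB_r$ is a sheaf. By Theorem \ref{affine} ii), this map is
an equivalence at the three affine corners. It follows that
\begin{equation*}
(\Sing\Vect_r)(C\times S)\simeq\bB_r(C\times S).
\end{equation*}

The simplicial set $\Pic_C(S\times\Delta^\bullet)$ is constant. So the part of
the left side which lies over $\xi\in\Pic_C(S)$ is $(\Sing\B)(S)$, and we obtain
$(\Sing\B)(S)\simeq\X(S)$. As this holds for every smooth affine $S$, the map
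$\Sing\B\ra\X$ is a local equivalence. Since $\X$ is motivic, the theorem
follows.
\end{proof}

\begin{prop}\label{XK}
The spaces $\X$ and $\K$ are connected, and the fiber of $\X\ra\K$ is
$(r-2)$-connected. For $i\geq1$ we have $\pi_i(\K)=\bK^C_i$.
\end{prop}

\begin{proof}
A class in $K_0(C_F)$ is determined by its rank and determinant, so $\K(F)$ is
connected. By Theorem \ref{BGL} ii) and Lemma \ref{obstruction}, applied to
$C_F$, the fibers of $\X(F)\ra\K(F)$ are $(r-2)$-connected. In particular,
$\X(F)$ is connected. Now apply Theorem \ref{morel} ii) to $\K$, to $\X$ and to
the fiber. The last assertion is the definition of $\bK^C_i$.
\end{proof}

\begin{prop}\label{sequence}
For $i\geq1$ and for every $F$ there is an exact sequence of groups
\begin{equation*}
0\ra\HH^1\big(C_F,\pi_{i+1}(\bB_r)(\xi)\big)\ra\pi_i(\X)(F)\ra
\HH^0\big(C_F,\pi_i(\bB_r)(\xi)\big)\ra0.
\end{equation*}
If $i=1$, the quotient is $F^*$, and it acts on the kernel through the action
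of $\Gm$ on $\pi_2(\bB_r)$.
\end{prop}

\begin{proof}
We have $\pi_i(\X)(F)=\pi_i(\bB_r(C_F),E)$. Consider $\bB_r$ as a sheaf on
$C_F$, pointed by the section $E$. The homotopy classes of paths from the
trivial bundle to $E$ form the $\Gm$-torsor of $\det E=\xi$. Hence the homotopy
sheaves at $E$ are the twisted sheaves $\pi_j(\bB_r)(\xi)$. Since $C_F$ has
cohomological dimension $1$, the $j$-th layer of the Postnikov tower contributes
only an $\HH^0$ in degree $j$ and an $\HH^1$ in degree $j-1$. The long exact
sequences of the tower give the result.
\end{proof}

\section{Removing the unstable locus}\label{sec_unstable}

\subsection{The comparison of $M$ with $\X$}

\begin{thm}\label{comparison}
The map $M\times B\Gm\ra\X$ induces an equivalence
\begin{equation*}
\tau_{\leq N-1}(\Lm M\times B\Gm)\simeq\tau_{\leq N-1}\X.
\end{equation*}
\end{thm}

The proof uses two facts. The first is known, at least for infinite $k$
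\cite{HY}, \cite{DP}. We give an argument which works for all $k$.

\begin{lemma}\label{connected}
The variety $M$ has a rational point and the space $\Lm M$ is connected.
\end{lemma}

\begin{proof}
For large $m$, a general extension of $\xi((r-1)mc)$ by $O(-mc)^{r-1}$ is
stable, since over $\bar k$ any given stable bundle is such an extension. This
gives a rational map from an affine space to $M$. By the Lang--Nishimura lemma,
$M(k)\neq\emptyset$.

The map $M(F)\ra\pi_0(\Lm M(F))$ is surjective \cite[\S2, Corollary 3.22]{MV}.
By Theorem \ref{morel} ii), it is enough to join any two bundles
$E_0,E_1\in M(F)$ by a morphism $\AA^1_F\ra M$.

On the affine curve $C_F\setm\{c\}$, both bundles are isomorphic to
$O^{r-1}\oplus\xi$. Identify them there, compatibly with their determinants,
and choose a basis of $E_0$ near $c$. Then $E_1$ is obtained by regluing $E_0$
near $c$ with a matrix $\gamma\in\SL_r(F(C))$. Write $\gamma$ as a product of
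elementary matrices, and let $\gamma_t$ be the product obtained by multiplying
the off-diagonal entry of each factor by $t$. Regluing with $\gamma_t$ gives a
bundle on $C\times\AA^1_F$ with determinant $\xi$, whose members at $t=0$ and
$t=1$ are $E_0$ and $E_1$. It defines a morphism to $M$ on an open subset of
$\AA^1_F$ containing $0$ and $1$. This morphism extends to $\AA^1_F$, as $M$ is
projective.
\end{proof}

Since $\Spec k$ is a point of the Nisnevich site, any two rational points are
joined by a path in $\Lm M(k)$. So, up to isomorphism, the sheaves $\piA_i(M)$
do not depend on $E$.

The second fact is an excision property. The excision theorem of Asok and Doran
\cite[Theorem 4.1]{AD} covers the fundamental group of a scheme. In higher
degrees it requires the ambient space to be highly connected, which $\B$ is
not. We use the following statement instead, and prove it in Section
\ref{pf_excision}.

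\begin{prop}\label{excision}
Let $X$ be a smooth scheme and let $Z\subset X$ be a closed subset of
codimension at least $m\geq3$. If $\F$ is a pointed connected motivic space
with $\pi_i(\F)=0$ for $i>m-2$, then $\F(X)\ra\F(X\setm Z)$ is an equivalence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $\mathcal{C}$ be the $\infty$-category of pointed connected motivic spaces
$\F$ with $\pi_i(\F)=0$ for $i>N-1$. We claim that, for $\F\in\mathcal{C}$, the
restriction map
\begin{equation}\label{restriction}
\Map(\B,\F)\ra\Map(\B^s,\F)
\end{equation}
is an equivalence.

Let $\B_n\subset\B$ be the open substack of bundles $E'$ such that $E'(nc)$ is
globally generated and has no $\HH^1$. The space $\B$ is the increasing union
of the $\B_n$. We have $\B_n=[Q_n/G_n]$, where $G_n$ is a general linear group
and $Q_n$ is a smooth locally closed subscheme of a Quot scheme. As
$G_n$-bundles are Zariski locally trivial, the sheaf $\B_n$ is the colimit of
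the simplicial scheme $Q_n\times G_n^\bullet$. In the same way, $\B_n\cap\B^s$
is the colimit of $Q_n^s\times G_n^\bullet$, where $Q_n^s\subset Q_n$ is the
stable locus. Hence (\ref{restriction}) is a limit of maps
\begin{equation*}
\F(Q_n\times G_n^j)\ra\F(Q_n^s\times G_n^j).
\end{equation*}
These are equivalences, by Lemma \ref{corresp} and by Proposition
\ref{excision} with $m=N+1$. This proves the claim. Taking fibers over the base
point, we get the same statement for pointed maps.

The spaces $\Lm\B^s=\Lm M\times B\Gm$ and $\Lm\B=\X$ are connected, by Lemma
\ref{connected}, Theorem \ref{stack} and Proposition \ref{XK}. By Theorem
\ref{morel} i), their truncations $\tau_{\leq N-1}$ belong to $\mathcal{C}$.
The claim says that the map between these truncations induces an equivalence on
pointed maps to every object of $\mathcal{C}$. By the Yoneda lemma, it is an
equivalence.
\end{proof}

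\subsection{Proof of Proposition \ref{excision}}\label{pf_excision}

For $X'\ra X$ \'etale, let $Z'\subset X'$ be the preimage of $Z$. We say that a
sheaf of spaces $\Sc$ on the small Nisnevich site of $X$ is \emph{good} if
$\Sc(X')\ra\Sc(X'\setm Z')$ is an equivalence for all such $X'$. This means that
$\Sc\ra j_*j^*\Sc$ is an equivalence, where $j$ is the inclusion of $X\setm Z$.
Hence being good is a local property on $X$.

\medskip

\textbf{Case $\F=K(A,i)$, with $A$ strictly invariant and $i\leq m-2$.}

The homotopy groups of $\F(X')$ are the groups $\HH^q(X',A)$ with $q\leq i$. By
Theorem \ref{sheaves} ii), they do not change when $Z'$ is removed. So $\F$ is
good.

\medskip

\textbf{Case $\F=BG$, with $G$ strongly invariant.}

The sheaf of isomorphisms between two $G$-torsors is locally isomorphic to $G$.
By Theorem \ref{sheaves} i), isomorphisms of torsors extend uniquely across
closed subsets of codimension at least $2$. So $BG\ra j_*j^*BG$ is fully
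faithful. It remains to prove that it is locally essentially surjective. We may
replace $X'$ by $X$, and assume that $X$ is irreducible of dimension $n$. Let
$P$ be a $G$-torsor on $X\setm Z$ and let $z\in Z$ be a closed point. We show
that $P$ becomes trivial after shrinking $X$ around $z$.

Being a Nisnevich torsor, $P$ is trivial outside a proper closed subset
$D\supset Z$. We apply Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK},
and \cite{HK} for finite $k$). After shrinking $X$, it gives an open
$W\subset\AA^{n-1}$ and an \'etale morphism
\begin{equation*}
\phi=(\psi,t):X\ra W\times\AA^1
\end{equation*}
such that $\phi|_D$ is a closed immersion, $\phi^{-1}(\phi(D))=D$, and $D$ is
finite over $W$. In particular, $\phi(D)$ is closed in $W\times\PP^1$ and
disjoint from $W\times\{\infty\}$. The schemes $X\setm Z$ and
$(W\times\PP^1)\setm\phi(D)$ form an elementary Nisnevich cover of
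$(W\times\PP^1)\setm\phi(Z)$. Gluing $P$ to the trivial torsor along
$X\setm D$, we obtain a torsor $P'$ on $(W\times\PP^1)\setm\phi(Z)$. It pulls
back to $P$ and is trivial along $W\times\{\infty\}$.

The set $\psi(Z)$ is closed in $W$, of codimension at least $m-1\geq2$. Let
$W^0$ be its complement. Then $P'$ is defined on all of $W^0\times\PP^1$. Since
$\HH^1(-,G)$ is $\AA^1$-invariant and $P'$ is trivial at $\infty$, it is
trivial on $W^0\times(\PP^1\setm0)$. It is therefore trivial on
$W^0\times\{1\}$, and hence on $W^0\times\AA^1$. It follows that $P$ is trivial
on $\psi^{-1}(W^0)$. As $\psi$ is smooth, the complement of this open set has
codimension at least $2$. So the trivialization extends to $X\setm Z$.

\medskip

\textbf{The general case.}

We prove by induction on $i\leq m-2$ that $\tau_{\leq i}\F$ is good. For $i=1$
this is the previous case. Let $i\geq2$ and let $s$ be a section of
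$\tau_{\leq i-1}\F$ over $X'$. Since $\F$ is connected, $s$ is locally homotopic
to the base point. The fiber of $\tau_{\leq i}\F\ra\tau_{\leq i-1}\F$ over $s$
is therefore a sheaf on $X'$ which is locally equivalent to $K(\pi_i(\F),i)$.
By the first case, it is good. Hence restriction from $X'$ to $X'\setm Z'$ is an
equivalence on the base and on all the fibers of
\begin{equation*}
(\tau_{\leq i}\F)(X')\ra(\tau_{\leq i-1}\F)(X').
\end{equation*}
It follows that $\tau_{\leq i}\F$ is good. As $\F=\tau_{\leq m-2}\F$, this
proves the proposition. \qed

\section{The homotopy sheaves of $M$}

Denote $\Gamma=\pi_1(\X)$. By Theorem \ref{comparison}, we have
\begin{equation}\label{identify}
\piA_1(M)\times\Gm\cong\Gamma,\qquad
\piA_i(M)\cong\pi_i(\X)\quad\text{for }2\leq i\leq N-1.
\end{equation}
The factor $\Gm=\pi_1(B\Gm)$ consists of the loops given by the scalar
automorphisms of $E$. We call it the subgroup of \emph{scalars} of $\Gamma$.
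The map $\Gamma\ra\bK^C_1$ sends the scalar $\lambda$ to $[E]\cdot\lambda$.

\begin{proof}[Proof of Theorem \ref{range}]
Combine (\ref{identify}), Proposition \ref{sequence} and Theorem \ref{BGL} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ktheory}]
Since $g\geq2$, we have $r-2\leq N-1$. Theorem \ref{comparison} and Proposition
\ref{XK} give an equivalence
\begin{equation}\label{MK}
\tau_{\leq r-2}(\Lm M\times B\Gm)\simeq\tau_{\leq r-2}\K.
\end{equation}
Taking homotopy sheaves, and dividing $\pi_1$ by the scalars, we obtain i).

If $\dim B\leq r-2$, then by Lemma \ref{obstruction} the equivalence (\ref{MK})
gives a bijection
\begin{equation*}
[B,M]_{\AA^1}\times\Pic(B)\cong\pi_0(\K(B)).
\end{equation*}
The map $M\times B\Gm\ra\K$ is given by the product of $[\U]$ with the class of
the universal line bundle. Hence this bijection is the map in ii).
\end{proof}

\section{Description of the fundamental group}\label{sec_pi1}

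Restriction to $\{c\}\times S$ and push-forward along $C\times S\ra S$ define
two morphisms of sheaves
\begin{equation*}
\rho,\nu:\bK^C_1\ra\bK_1=\Gm.
\end{equation*}
For $x\in K_0(C)$ and $u\in\Gm$, the projection formula gives
\begin{equation}\label{rhonu}
\rho(x\cdot u)=u^{\rk x},\qquad\nu(x\cdot u)=u^{\chi(x)}.
\end{equation}
On $K_1(C_F)$, the map $\rho$ is the determinant. Its kernel is $SK_1(C_F)$, and
$\nu$ restricts to the norm on this kernel. We define
\begin{equation*}
\bV=\ker\big((\rho,\nu):\bK^C_1\ra\Gm^2\big).
\end{equation*}
Then $\bV(F)=V(C_F)$. We use the same letters $\rho$ and $\nu$ for the
compositions with $\Gamma\ra\bK^C_1$, and we let $\Gamma^0\subset\Gamma$ be their
common kernel.

\begin{lemma}\label{theta}
The homomorphism $\theta=\rho^{\chi(E)}\nu^{-r}:\Gamma\ra\Gm$ is trivial on the
scalars, and it induces an exact sequence
\begin{equation*}
1\ra\Gamma^0\ra\piA_1(M)\xrightarrow{\ \theta\ }\Gm.
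\end{equation*}
\end{lemma}

\begin{proof}
The integers $r$ and $\chi(E)=d+r(1-g)$ are coprime. Therefore the map
$\lambda\mapsto(\lambda^r,\lambda^{\chi(E)})$ is an isomorphism from $\Gm$ onto
the subgroup of $\Gm^2$ defined by $a^{\chi(E)}=b^r$. By (\ref{rhonu}), this map
is the restriction of $(\rho,\nu)$ to the scalars. Hence the kernel of $\theta$
in $\Gamma$ is the direct product of $\Gamma^0$ and the scalars. By
(\ref{identify}), $\piA_1(M)$ is the quotient of $\Gamma$ by the scalars.
\end{proof}

\subsection{The case $r\geq3$}

\begin{proof}[Proof of Theorem \ref{main} i)]
By Proposition \ref{XK}, we have $\Gamma=\bK^C_1$. So $\piA_1(M)$ is abelian and
$\Gamma^0=\bV$. As $C$ has a rational point, the map
$(\rk,\chi):K_0(C)\ra\ZZ^2$ is surjective. Choose $x\in K_0(C)$ with
$\chi(E)\rk x-r\chi(x)=1$. By (\ref{rhonu}), the map $u\mapsto x\cdot u$ is a
section of $\theta$. We conclude by Lemma \ref{theta}.
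\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
For smooth $S$, the fundamental theorem of $K$-theory gives
\begin{equation*}
K_1(C\times S\times\Gm)=K_1(C\times S)\oplus K_0(C\times S)\cdot t,
\end{equation*}
where $t$ is the coordinate of $\Gm$. By Theorem \ref{morel} iii), applied to
$\K$, it follows that $(\bK^C_1)_{-1}=\bK^C_0$. In particular, $\bK^C_0$ is
strictly invariant. The map
\begin{equation*}
(\rk,\det):\bK^C_0\ra\ZZ\times\Pic_C
\end{equation*}
is surjective, and it is injective on every $F$. By Theorem \ref{sheaves} i), it
is an isomorphism. The contractions of $\rho$ and $\nu$ are $\rk$ and $\chi$.
Since contraction preserves kernels, we get $\bV_{-1}=J(C)$. Hence
\begin{equation*}
\piA_1(M)_{-1}\cong J(C)\times\ZZ.
\end{equation*}
An isomorphism $\piA_1(M)\cong\piA_1(M')$ thus gives, by the Yoneda lemma, an
isomorphism of group schemes $J(C)\times\ZZ\cong J(C')\times\ZZ$. It identifies
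their neutral components.

For the converse, we show that $\bV$ depends only on $J(C)$. Let $\bH$ be the
sheaf associated to
\begin{equation*}
S\mapsto\HH^1(C\times S,\bK_2)=\HH^3(C\times S,\ZZ(2)).
\end{equation*}
This presheaf is homotopy invariant and has transfers, so $\bH$ is strictly
invariant \cite{MVW}. The edge maps $SK_1(C\times S)\ra\HH^1(C\times S,\bK_2)$
define a morphism from the kernel of $\rho:\bK^C_1\ra\Gm$ to $\bH$. It is
bijective on every $F$, hence it is an isomorphism.

The point $c$ splits the integral motive of $C$ as
$\ZZ\oplus h_1(C)\oplus\ZZ(1)[2]$, and $\bH$ splits accordingly. The first
summand contributes the sheaf associated to $\HH^3(-,\ZZ(2))$, which is zero.
The last one contributes $\Gm$, and the projection onto it is the norm. So $\bV$
is the summand given by $h_1(C)$. By the classical description of
correspondences between curves (see \cite{Sc}), we have
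\begin{equation*}
\Hom(h_1(C),h_1(C'))=\Hom(J(C),J(C')),
\end{equation*}
compatibly with composition. Hence isomorphic Jacobians give isomorphic sheaves
$\bV$, and Theorem \ref{main} i) finishes the proof.
\end{proof}

\subsection{The case $r=2$}

In this case $g\geq3$. We define $\tilde\bV=\Gamma^0$. By Proposition
\ref{sequence} and Theorem \ref{BGL} iii), there is an exact sequence
\begin{equation}\label{rank2}
0\ra\HH^1(C_F,\bK_2^{\MW}(\xi))\ra\Gamma(F)\xrightarrow{\ \rho\ }F^*\ra1,
\end{equation}
in which $u\in F^*$ acts on the kernel by $\langle u\rangle$. As Postnikov
towers are functorial, the map $\Gamma(F)\ra K_1(C_F)$ restricts to the natural
map from this kernel to $\HH^1(C_F,\bK_2)$. Hence
$\tilde\bV(F)=\tilde V(C_F,\xi)$. Theorem \ref{main} ii) now follows from Lemma
\ref{theta} and the next two lemmas.

\begin{lemma}\label{section}
For a suitable base point $E$, there is a homomorphism $\sigma:\Gm\ra\Gamma$
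with $\theta\circ\sigma=\rho\circ\sigma=\id$.
\end{lemma}

\begin{proof}
Let $A=O(\frac{d-1}{2}c)$ and $A'=\xi\otimes A^{-1}$, so that
$\deg A'=\deg A+1$. Every non-split extension of $A'$ by $A$ is stable: a line
subbundle of degree greater than $\deg A$ would map isomorphically onto $A'$.
These extensions are parametrized by
\begin{equation*}
P=\PP(\Ext^1(A',A))\cong\PP^{g-1}.
\end{equation*}
(These are the linear spaces in $M$ that appear in \cite[Section 7]{Ca}.) We
take $E$ in $P(k)$. The universal extension
\begin{equation*}
0\ra A\boxtimes O(1)\ra\E\ra A'\boxtimes O\ra0
\end{equation*}
on $C\times P$ defines a map $P\ra\X$. Since $g-1\geq2$, the line bundle $O(1)$
identifies $\piA_1(P)$ with $\Gm$ \cite[Theorem 7.13]{Mo2}. Let $\sigma$ be the
induced map $\Gm\ra\Gamma$.

We have $[\E]=[A]\cdot[O(1)]+[A']$. Therefore the image of $\sigma(u)$ in
$\bK^C_1$ is $[A]\cdot u$. By (\ref{rhonu}), we get $\rho(\sigma(u))=u$ and
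$\theta(\sigma(u))=u^{\chi(E)-2\chi(A)}=u$.
\end{proof}

\begin{lemma}\label{nilpotent}
For every $n\geq2$ there is a field $F$ such that the group
$\tilde V(C_F,\xi)\rtimes F^*$ contains a non-trivial $n$-fold commutator.
\end{lemma}

\begin{proof}
Denote $H_j(F)=\HH^1(C_F,\bK_j^{\MW}(\xi))$. This is the cokernel of the
differential
\begin{equation*}
\partial:K_j^{\MW}(F(C),\xi)\ra\bigoplus_{x\in C_F}K_{j-1}^{\MW}(F(x),\xi\otimes T_x)
\end{equation*}
of the Rost--Schmid complex \cite[Chapter 5]{Mo2}, where
$T_x=(\mathfrak{m}_x/\mathfrak{m}_x^2)^*$. Recall that
$\langle u\rangle=1+\eta[u]$ in Milnor--Witt $K$-theory.

We first note that, if $u$ is an indeterminate, then multiplication by $[u]$ is
an injective map $H_j(F)\ra H_{j+1}(F(u))$. Indeed, let $y$ be a cycle on $C_F$
and assume that $[u]y=\partial z$ on $C_{F(u)}$. Consider $z$ in the
Rost--Schmid complex of $C\times\Spec F[u]_{(u)}$, and let $z_0$ be its residue
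along the fiber $u=0$. The identity $\partial\partial z=0$ says that $y$ is equal
to $\partial z_0$, up to a unit of the Grothendieck--Witt ring of $F$. Hence
$y=0$ in $H_j(F)$.

Let $F_0=k(C)$ and let $\delta\in C(F_0)$ be the point given by the diagonal.
After trivializing the twists at $\delta$ and $c$, the cycle $\delta-c$ defines
an element $y\in H_1(F_0)$. We claim that $\eta^ny\neq0$. Since $n\geq2$, both
terms of the complex which defines $H_{1-n}(F_0)$ are Witt groups. The first is
generated by forms of rank $1$, and the boundary of such a form has odd rank
exactly where the corresponding rational section of $\xi$ has odd order. Taking
ranks modulo $2$, we therefore obtain a homomorphism
\begin{equation*}
H_{1-n}(F_0)\ra\Pic(C_{F_0})/\big(2\Pic(C_{F_0})+\Pic(C)\big)
=\End(J(C))/2\End(J(C)).
\end{equation*}
It sends $\eta^ny$ to the class of the identity, which is not zero. This proves
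the claim.

Now let $F=F_0(v,u_1,\dots,u_n)$. As $\delta-c$ has degree $0$, the element
$[v]y$ belongs to $\tilde V(C_F,\xi)$. Its iterated commutator with
$u_1,\dots,u_n$ is
\begin{equation*}
(\langle u_1\rangle-1)\cdots(\langle u_n\rangle-1)[v]y
=[u_1]\cdots[u_n][v]\,\eta^ny.
\end{equation*}
By the two previous paragraphs, this element is not zero.
\end{proof}

\section{Particular cases and examples}

\textbf{Rational curves}

\medskip

A morphism $f:\PP^1\ra M$ corresponds to the bundle $(\id_C\times f)^*\U$ on
$C\times\PP^1$. For $r=2$, this correspondence is used in \cite{Ca} to classify
the families of rational curves on $M$. We classify rational curves up to
$\AA^1$-homotopy. Let $h\in K_0(\PP^1)$ be the class of a point. The class of the
above bundle has the form $[E]+x(f)\cdot h$, for a unique $x(f)\in K_0(C)$.

\begin{cor}
Assume that $r\geq3$, or that $k$ is algebraically closed of characteristic
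different from $2$. Then $f\mapsto x(f)$ induces a bijection
\begin{equation*}
[\PP^1,M]_{\AA^1}\cong K_0(C)/\ZZ[E]\cong\ZZ\times J(C)(k).
\end{equation*}
\end{cor}

\begin{proof}
Tensoring with $O(m)$ adds $m[E]$ to $x(f)$. So, for $r\geq3$, the first
bijection is Theorem \ref{Ktheory} ii) for $B=\PP^1$. The second holds because
$r$ and $d$ are coprime.

Let $r=2$. By Theorem \ref{comparison} and Lemma \ref{obstruction}, we have
$[\PP^1,M]_{\AA^1}\times\Pic(\PP^1)=\pi_0(\X(\PP^1))$. Function fields of
surfaces over $k$ have cohomological dimension $2$, so the sheaf $\mathbf{I}^3$
vanishes on $C\times\PP^1$. By Theorem \ref{BGL}, the map from $\bB_2$ to the
rank $2$ component of $K$-theory is an equivalence on $\tau_{\leq2}$ over this
surface. By Lemma \ref{obstruction}, $\pi_0(\X(\PP^1))=\pi_0(\K(\PP^1))$, and we
conclude as before.
\end{proof}

\textbf{Finite fields}

\begin{cor}\label{finite}
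Let $k=\FF_q$ and $r\geq3$, and let $P(T)$ be the numerator of the zeta function
of $C$. Then $\piA_1(M)(\FF_q)\cong\FF_q^*$. For $2\leq i\leq r-2$, the group
$\piA_i(M)(\FF_q)$ has order $P(q^j)$ if $i=2j$, and it is isomorphic to
$(\ZZ/(q^j-1))^2$ if $i=2j-1$.
\end{cor}

\begin{proof}
For $j\geq1$, the group $K_{2j}(C)$ has order $P(q^j)$ and
$K_{2j-1}(C)\cong(\ZZ/(q^j-1))^2$ \cite[VI.6]{We}. In particular, $V(C)=0$. Now
apply Theorems \ref{main} and \ref{Ktheory}.
\end{proof}

\textbf{Curves without extra endomorphisms}

\begin{cor}
In the situation of Theorem \ref{torelli}, assume that $k$ is algebraically
closed and that $\End(J(C))=\ZZ$. If $\piA_1(M)\cong\piA_1(M')$, then
$C\cong C'$.
\end{cor}

\begin{proof}
The variety $J(C)$ has only one principal polarization. The result follows from
Theorem \ref{torelli} and Torelli's theorem.
\end{proof}

\textbf{Genus $2$}

\medskip

If $g=2$ and $r\geq3$, all the above results apply. If $g=r=2$, then $M$ is an
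intersection of two quadrics in $\PP^5$. Theorem \ref{stack} and the sequence
(\ref{rank2}) still describe the stack $\B$. However, the unstable locus has
codimension $2$, so Proposition \ref{excision} does not apply. We do not
determine $\piA_1(M)$ in this case.

\end{document}
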